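# A short proof of the convergence of Brownian skeleton approximations in non-Markovian stochastic control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leão, Ohashi and Souza approximate a general control problem on Wiener space by a finite-step problem driven by Brownian exit times. Their main theorem says that the discrete value processes converge, and that backward induction gives near-optimal controls for the original problem. We give a short, self-contained proof under weaker hypotheses. It uses no functional Itô calculus, no theorem on convergence of filtrations or brackets, and no continuity of the value process. It also allows finite action grids, for which no measurable selection theorem is needed.

## 1. Previous work and what is new

The main results of Leão, Ohashi and Souza [1] are Theorem 5.2 (convergence of value processes) and Theorem 5.3 (near-optimal controls). Their proof has three parts.

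1. To approximate a control $u$, they project $\int u\,dB$ on the discrete filtration and differentiate it. This uses stability theorems for quadratic variations and a weak functional Itô calculus.
2. They compare the two value processes at a random time. This uses weak convergence of filtrations, path continuity of the value process, Lipschitz dependence on the control, and two auxiliary value processes.
3. They solve the discrete problem by measurable selection.

The later paper [2] treats the optimal value at time zero, on a modified skeleton and with Lipschitz dependence on the control. It allows unbounded payoffs and gives error bounds. Its proof uses Lipschitz approximations of controls, large deviations and measurable selection. The survey [3] and the 2026 paper [4] quote the convergence theorem from this work. I know of no simpler proof in the literature.

The proof below rests on two observations.

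- **Only processes with a single step need to be approximated.** If the action constraint is dropped, the approximable processes form a closed linear space. The constraint is restored afterwards by rounding. This replaces part 1.
- **The upper bound on the discrete value is needed only in expectation.** In that form it follows at once from the hypothesis. Scheffé's identity $|x|=x+2x^-$ combines it with a lower bound proved one control at a time. The continuous value process is never evaluated at a random time. This replaces part 2.

Rounding to a finite grid costs nothing extra, and makes the selection theorem in part 3 optional.

Several ingredients are known, and are reproved here. Lemma 1 appears in [5]. Lemma 2 uses the standard argument for convergence of $\sigma$-fields (compare [6]). Rounding of actions is familiar from Markov decision processes [7], and Section 5 is the classical verification argument [8]. I do not address the rates in [2], or the verification of the hypotheses for particular equations in [1, §6].

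## 2. Setting and results

### The continuous problem

Let $B$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$. Fix $T>0$ and $\mathbb A=[-\bar a,\bar a]^q$. Let $U_t$ be the set of predictable $\mathbb A$-valued processes on $(t,T]$ that have a right limit at $t$. The set $U_T$ consists of the empty control. Write $u\otimes_t v$ for the control equal to $u$ on $(0,t]$ and to $v$ on $(t,T]$. Convergence of controls refers to the norm
$$\|u\|^2=E\int_0^T|u(s)|^2ds.$$

Each $u\in U_0$ has a càdlàg state process $X(u)$ and a random payoff $J(u)=\xi(X(u))$. As in [1], $\xi$ is bounded and $\gamma$-Hölder for the uniform norm $\|\cdot\|_\infty$ on $[0,T]$, with $0<\gamma\le1$. The value process is
$$V(t,u)=\operatorname*{ess\,sup}_{v\in U_t}E[J(u\otimes_t v)\mid\mathcal F_t].$$

### The skeleton

Let $\varepsilon_k\to0$ be positive numbers. For each coordinate $j$, put $T^{k,j}_0=0$ and
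$$T^{k,j}_{n+1}=\inf\{s>T^{k,j}_n:\ |B^j(s)-B^j(T^{k,j}_n)|=\varepsilon_k\}.$$
Define $S^k=(S^{k,1},\dots,S^{k,d})$ by $S^{k,j}=B^j(T^{k,j}_n)$ on $[T^{k,j}_n,T^{k,j}_{n+1})$. Almost surely no two coordinates jump together, since their jump times are independent and have no atoms.

Let $T^k_1<T^k_2<\cdots$ be the jump times of $S^k$, and let $T^k_0=0$. Put $W^k_n=(T^k_n-T^k_{n-1},\Delta S^k(T^k_n))$. Let $\mathcal G^k_n$ be generated by $W^k_1,\dots,W^k_n$ and the null sets. By construction,
$$\mathcal G^k_n\subset\mathcal F_{T^k_n},\qquad S^k(s\wedge T^k_n)\text{ is }\mathcal G^k_n\text{-measurable},\qquad |S^{k,j}-B^j|\le\varepsilon_k. \tag{1}$$
Set
$$e(k,t)=d\lceil t/\varepsilon_k^{2}\rceil,\qquad m=e(k,T),\qquad \tau_k(t)=T^k_{e(k,t)},\qquad P^k_t=E[\,\cdot\mid\mathcal G^k_{e(k,t)}].$$

### The discrete problem

Let $\mathbb A_k$ be either $\mathbb A$, as in [1], or a finite subset of $\mathbb A$. Assume that $\delta_k=\max_{a\in\mathbb A}\operatorname{dist}(a,\mathbb A_k)\to0$.

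Let $U^k_n$ be the set of lists $\phi=(\phi_n,\dots,\phi_{m-1})$, where $\phi_i$ is $\mathcal G^k_i$-measurable and $\mathbb A_k$-valued. The set $U^k_m$ consists of the empty list. As in [1], we identify $\phi$ with the process $\sum_i\phi_i1_{(T^k_i,T^k_{i+1}]}$, which is zero outside these intervals. Its restriction to $(t,T]$ belongs to $U_t$. Write
$$\psi*_n\phi=(\psi_0,\dots,\psi_{n-1},\phi_n,\dots,\phi_{m-1}).$$

The history of $\phi\in U^k_0$ is $H^\phi_n=(\phi_0,W^k_1,\dots,\phi_{n-1},W^k_n)$. As in [1, §4.1], the discrete state $X^k(\phi)$ is a function of the history, and
$$J^k(\phi):=\xi(X^k(\phi))=G^k(H^\phi_m) \tag{2}$$
for a Borel function $G^k$ with $|G^k|\le\sup|\xi|$. The discrete value process is
$$V^k_n(\psi)=\operatorname*{ess\,sup}_{\phi\in U^k_n}E[J^k(\psi*_n\phi)\mid\mathcal G^k_n].$$

### Backward induction

Fix $k$. Let $\nu_n(dw\mid h)$ be a regular conditional law of $W^k_{n+1}$ given $W^k_1,\dots,W^k_n$, evaluated at the noise entries of the history $h$. Define
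$$\mathbb V_m=G^k,\qquad Q_n(h,a)=\int\mathbb V_{n+1}(h,a,w)\,\nu_n(dw\mid h),\qquad \mathbb V_n(h)=\sup_{a\in\mathbb A_k}Q_n(h,a).$$
An *$\eta$-policy* is a list of universally measurable $\mathbb A_k$-valued maps $c_0,\dots,c_{m-1}$ such that
$$Q_n(h,c_n(h))\ge\mathbb V_n(h)-\eta/m\quad\text{for all }n,h.$$
It generates a control in $U^k_0$ through $\phi_n=c_n(H^\phi_n)$.

If $\mathbb A_k$ is finite, all the functions $\mathbb V_n,Q_n$ are Borel, and choosing the first maximizer gives a Borel $0$-policy.

If $\mathbb A_k=\mathbb A$, this is the construction in [1]. It is well defined for every $\eta>0$ by the following facts [8, Propositions 7.47, 7.48, 7.50]. Call $f$ upper semianalytic if every set $\{f>c\}$ is analytic. Such functions include the Borel functions and are universally measurable. On Borel spaces, bounded upper semianalytic functions are preserved by integration against a Borel kernel and by a supremum over one variable. That supremum is attained, within any given positive error, by a universally measurable selector. We use these facts only for the existence of the objects just defined.

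### Results

Our hypothesis is the following consistency condition.

**(C$_t$)** Whenever $u^k\in U^k_0$ converges to $u\in U_0$,
$$\sup_{\phi\in U^k_{e(k,t)}}E\big|J^k(u^k*_{e(k,t)}\phi)-J(u\otimes_t\phi)\big|\to0.$$

Thus (C$_0$) says that $\sup_{\phi\in U^k_0}E|J^k(\phi)-J(\phi)|\to0$. Condition (C$_T$) says that $J^k(u^k)\to J(u)$ in $L^1$ whenever $u^k\to u$.

**Theorem 1.** *Let $t\in[0,T]$, and assume (C$_t$) and (C$_T$). If $u^k\in U^k_0$ converges to $u\in U_0$, then*
$$E\big|V^k_{e(k,t)}(u^k)-V(t,u)\big|^p\to0\qquad\text{for every }1\le p<\infty.$$

**Theorem 2.** *Fix $\eta\ge0$. For each $k$, let $\phi^k$ be generated by an $\eta$-policy.*

*(a) For all $n\le m$ and $\psi\in U^k_0$, we have $V^k_n(\psi)=\mathbb V_n(H^\psi_n)$ a.s. Moreover $EJ^k(\phi^k)\ge V^k_0-\eta$.*

*(b) Assume (C$_0$) and (C$_T$). For every $\epsilon>\eta$ and all sufficiently large $k$,*
$$EJ(\phi^k)\ge\sup_{u\in U_0}EJ(u)-\epsilon.$$

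### Why these contain the results of [1]

The hypothesis in [1], which we call (K$_t$), is (C$_t$) with the expectation replaced by
$$E\big\|X^k(u^k*_{e(k,t)}\phi)-X(u\otimes_t\phi)\big\|_\infty^p,\qquad p\ge1.$$
It implies (C$_t$), by the Hölder continuity of $\xi$ and Jensen's inequality.

Theorem 5.2 of [1] assumes (K$_t$) for all $t\in[0,T]$, and path continuity of $X$ and $V$. It therefore follows from Theorem 1, and the continuity assumptions can be dropped. Its last clause, that $V^k$ is a "weak controlled imbedded discrete structure" for $V$, is the case $p=1$ together with the evident fact that $V^k_n(\psi)$ is bounded and depends only on $\psi_0,\dots,\psi_{n-1}$.

Theorem 5.3 of [1] is the conclusion of Theorem 2(b), and its proof there takes $\eta=\epsilon/3$. Its printed statement lists only (K$_0$) among the consistency conditions. However, it is deduced from Theorem 5.2, whose hypotheses include (K$_T$) and whose proof uses
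$$E\|X(u)-X(u')\|_\infty^2\le C\|u-u'\|^2. \tag{B1}$$
Either of these suffices here. Indeed, (K$_T$) gives (C$_T$) directly, while (B1) and (C$_0$) give it through
$$E|J^k(u^k)-J(u)|\le E|J^k(u^k)-J(u^k)|+C'\|u^k-u\|^\gamma.$$
Some such assumption is necessary: the Appendix shows that the statement is false if both are omitted. In [2], (B1) is a standing assumption.

## 3. Three lemmas

**Lemma 1.** *For $t\in[0,T]$, $E|\tau_k(t)-t|^2=O(\varepsilon_k^2)$.*

*Proof.* The case $t=0$ is trivial. Otherwise let $N=\lceil t/\varepsilon_k^2\rceil$. Among the first $dN$ jumps, some coordinate has at least $N$. Once every coordinate has jumped $N$ times, at least $dN$ jumps have occurred. Hence
$$\min_jT^{k,j}_N\le\tau_k(t)\le\max_jT^{k,j}_N.$$
By the strong Markov property and scaling, $T^{k,j}_N$ is a sum of $N$ independent copies of $\varepsilon_k^2\sigma$, where $\sigma$ is the Brownian exit time from $(-1,1)$. Since $\sigma$ has mean $1$ and finite variance,
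$$E|T^{k,j}_N-t|^2=N\varepsilon_k^4\operatorname{Var}\sigma+(N\varepsilon_k^2-t)^2=O(\varepsilon_k^2).\qquad\square$$

**Lemma 2.** *For $t\in[0,T]$ and every bounded random variable $Z$, $P^k_tZ\to E[Z\mid\mathcal F_t]$ in $L^2$.*

*Proof.* The martingale $M_s=E[Z\mid\mathcal F_s]$ is bounded, and it has a continuous version because the filtration is Brownian. By (1) and optional stopping, $P^k_tZ=P^k_tM_{\tau_k(t)}$. By Lemma 1, $M_{\tau_k(t)}\to M_t$ in $L^2$. So it suffices to show that $P^k_tY\to Y$ for every $Y\in L^2(\mathcal F_t)$.

The $P^k_t$ are contractions, so we may take $Y$ in the dense set of variables $f(B(s_1),\dots,B(s_r))$, with $s_i\le t$ and $f$ bounded and continuous. By (1) and Lemma 1,
$$Y_k=f\big(S^k(s_1\wedge\tau_k(t)),\dots,S^k(s_r\wedge\tau_k(t))\big)$$
is $\mathcal G^k_{e(k,t)}$-measurable and tends to $Y$ in $L^2$. Since $P^k_t$ is an orthogonal projection, $\|P^k_tY-Y\|_{L^2}\le\|Y_k-Y\|_{L^2}\to0$. $\square$

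**Lemma 3.** *Every $w\in U_0$ is the limit of a sequence $w^k\in U^k_0$.*

*Proof.* Let $L$ be the Hilbert space of predictable $\mathbb R^q$-valued processes on $(0,T]$ with finite norm. Let $L_k$ be the subspace of processes $\sum_{i<m}z_i1_{(T^k_i,T^k_{i+1}]}$, where $z_i$ is bounded, $\mathbb R^q$-valued and $\mathcal G^k_i$-measurable. Then
$$L'=\{z\in L:\operatorname{dist}(z,L_k)\to0\}$$
is a closed linear subspace of $L$. If $Y$ is bounded and $\mathcal F_t$-measurable, Lemmas 1 and 2 give
$$L_k\ni(P^k_tY)\,1_{(\tau_k(t),\tau_k(T)]}\longrightarrow Y1_{(t,T]}.$$
These limits span the elementary predictable processes, which are dense in $L$. Hence $L'=L$.

Choose $z^k\in L_k$ with $z^k\to w$. Let $\pi_k$ send each point of $\mathbb R^q$ to a nearest point of $\mathbb A_k$, the first one in case of a tie. This map is Borel, and for $a\in\mathbb A$,
$$|\pi_k(z)-a|\le\operatorname{dist}(z,\mathbb A_k)+|z-a|\le2|z-a|+\delta_k.$$
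Apply $\pi_k$ to each coefficient of $z^k$ to get $w^k\in U^k_0$. After $\tau_k(T)$, both $w^k$ and $z^k$ vanish. Therefore $\|w^k-w\|\le2\|z^k-w\|+\delta_k\sqrt T\to0$. $\square$

## 4. Proof of Theorem 1

Write $n=e(k,t)$, $V_k=V^k_n(u^k)$ and $V=V(t,u)$.

**Upper bound, in expectation.** If $\phi,\phi'\in U^k_n$ and $D\in\mathcal G^k_n$, then $\phi1_D+\phi'1_{D^c}\in U^k_n$. By (2), the family of conditional expectations defining $V_k$ is therefore closed under maxima. So $V_k$ is the limit of an increasing sequence from that family. Monotone convergence, (C$_t$) and the definition of $V$ give
$$EV_k=\sup_{\phi\in U^k_n}EJ^k(u^k*_n\phi)\le\sup_{\phi\in U^k_n}EJ(u\otimes_t\phi)+o(1)\le EV+o(1). \tag{3}$$

**Lower bound.** Fix $v\in U_t$. Put $w=u\otimes_tv$ and $Y_v=E[J(w)\mid\mathcal F_t]$. Take $w^k\to w$ from Lemma 3. Since $u=w$ on $(0,t]$,
$$\|u^k*_nw^k-w\|\le\|u^k-u\|+\|w^k-w\|+\operatorname{diam}(\mathbb A)\,\big(E|\tau_k(t)-t|\big)^{1/2}\to0.$$
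By (C$_T$), $J^k(u^k*_nw^k)\to J(w)$ in $L^1$. Lemma 2 then gives
$$V_k\ge P^k_tJ^k(u^k*_nw^k)\longrightarrow Y_v\quad\text{in }L^1.$$
Thus $E(Y_v-V_k)^+\to0$.

An essential supremum is the supremum of a countable subfamily, so $V=\sup_iY_{v_i}$ for some $v_1,v_2,\ldots\in U_t$. For every $r$,
$$(V-V_k)^+\le\Big(V-\max_{i\le r}Y_{v_i}\Big)+\sum_{i\le r}(Y_{v_i}-V_k)^+.$$
Take expectations, let $k\to\infty$, and then let $r\to\infty$. This gives
$$E(V-V_k)^+\to0. \tag{4}$$

**Conclusion.** By (3) and (4),
$$E|V_k-V|=E(V_k-V)+2E(V-V_k)^+\le o(1).$$
Since $|V_k-V|\le2\sup|\xi|$, the convergence holds in every $L^p$ with $p<\infty$. $\square$

## 5. Proof of Theorem 2

**(a)** Let $\phi\in U^k_0$. Since $(H^\phi_i,\phi_i)$ is $\mathcal G^k_i$-measurable, the definition of $\nu_i$ gives
$$E[\mathbb V_{i+1}(H^\phi_{i+1})\mid\mathcal G^k_i]=Q_i(H^\phi_i,\phi_i).$$
(If $\mathbb V_{i+1}$ is only universally measurable, squeeze it between two bounded Borel functions that agree almost everywhere for the law of $H^\phi_{i+1}$.) Telescoping and using (2),
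$$E[J^k(\phi)\mid\mathcal G^k_n]=\mathbb V_n(H^\phi_n)-\sum_{i=n}^{m-1}E\big[\mathbb V_i(H^\phi_i)-Q_i(H^\phi_i,\phi_i)\mid\mathcal G^k_n\big]. \tag{5}$$

Every term of the sum is nonnegative, so $V^k_n(\psi)\le\mathbb V_n(H^\psi_n)$. If $\phi$ follows $\psi$ before step $n$ and an $\eta'$-policy from step $n$ on, the sum is at most $\eta'$. As $\eta'>0$ is arbitrary, $V^k_n(\psi)=\mathbb V_n(H^\psi_n)$. Finally, (5) with $n=0$ and $\phi=\phi^k$ gives $EJ^k(\phi^k)\ge V^k_0-\eta$.

**(b)** Since $\mathcal F_0$ is trivial up to null sets, Theorem 1 at $t=0$ says that $V^k_0\to\sup_uEJ(u)$. By (C$_0$) and part (a),
$$EJ(\phi^k)\ge EJ^k(\phi^k)-o(1)\ge V^k_0-\eta-o(1)=\sup_{u\in U_0}EJ(u)-\eta-o(1).\qquad\square$$

**Remark 1.** With finite grids we may take $\eta=0$. Backward induction with finite maxima then gives asymptotically optimal controls, and nothing from [8] is used. No relation between $\delta_k$ and $\varepsilon_k$ is required.

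**Remark 2.** The proofs use the skeleton only through (1) and Lemma 1. They therefore also apply to the skeleton of [2], built from successive exits of $B$ from cubes. There $e(k,t)=\lceil t/(\chi_d\varepsilon_k^2)\rceil$, where $\chi_d$ is the mean exit time from $(-1,1)^d$. The time $\tau_k(t)$ is itself a sum of independent, identically distributed variables, so Lemma 1 reduces to the variance computation.

## Appendix. Condition (K$_0$) alone is not enough

This example is not used in the proofs. It shows that Theorem 5.3 of [1] needs the assumption discussed at the end of Section 2. In the example, $X$ and $V$ are continuous and (K$_0$) holds. So does the imbedding condition of [1, Definition 3.2]:
$$E|X^k(\tau_k(t),u^k)-X(t,u)|\to0\quad\text{for each }t,\text{ whenever }u^k\to u. \tag{6}$$
Yet the optimal value is $0$, and every discrete control has payoff $-1$.

**The continuous problem.** Take $d=1$, $T=3$, $\varepsilon_k=2^{-k}$, $\mathbb A_k=\mathbb A=[-1,1]$ and $\xi(f)=-\min(1,\|f\|_\infty)$. Let $\Phi$ be the standard normal distribution function. Then $\theta=\Phi(B(2)-B(1))$ is uniform on $(0,1)$ and independent of $\mathcal F_1$.

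Put $\Lambda(x)=(1-|x-1|)^+$. For $r>0$ and $y\in[0,1]$, define
$$I_r(u)=\int_0^1\min\Big(1,\frac{|u(s)-s|}{r^7}\Big)ds,\qquad g(r,u,y)=\Lambda\Big(\frac{I_r(u)-y}{r}\Big).$$
Set $g=0$ for $r\le0$, and let $X(t,u)=g(t-2,u,\theta)$. This state is adapted and non-anticipative in $u$.

For $t\le1$ let $\ell_t(u)=\operatorname{Leb}\{s\le t:u(s)\ne s\}$. Then $I_r(u)\uparrow\ell_1(u)$ as $r\downarrow0$. If $\ell_1(u)\le\theta$, then $X(u)=0$. Otherwise $(I_r(u)-\theta)/r$ is continuous in $r$, tends to $+\infty$ as $r\downarrow0$, and is less than $1$ at $r=1$. In that case $X(u)$ vanishes near time $2$ and later reaches $1$. So $X(u)$ is always continuous, and
$$J(u)=-1_{\{\ell_1(u)>\theta\}},\qquad E[J(u)\mid\mathcal F_1]=-\ell_1(u).$$
It follows that $V(t,u)=-\ell_t(u)$ for $t\le1$, and $V(t,u)=E[J(u)\mid\mathcal F_t]$ for $t\ge1$. Thus $V$ is continuous and the optimal value is $0$. Every step control has $\ell_1=1$, and hence payoff $-1$.

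**The discrete state.** For $t\ge0$, let $\bar t=\max\{T^k_n:n\le m,\ T^k_n\le t\}$. Put
$$\theta_k=\Phi(S^k(2)-S^k(1)),\qquad X^k(t,\phi)=g(\bar t-2,\phi,\theta_k).$$
Then $X^k(T^k_n,\phi)$ is a Borel function of $H^\phi_n$, and $|\theta_k-\theta|\le\varepsilon_k$. By Lemma 1, the variable $\rho_k=\sup_{t\le3}(t-\bar t)$ satisfies
$$E\rho_k^2\le mE(T^k_1)^2+E|\tau_k(3)-3|^2=O(\varepsilon_k^2).$$

Let $r_k=\varepsilon_k^{1/3}$. Each path of $\phi\in U^k_0$ takes at most $m+1$ values, so $I_r(\phi)\ge1-2(m+1)r_k^7$ for $0<r\le r_k$. The event
$$\Omega_k=\{\theta\le1-2(m+1)r_k^7-2r_k-\varepsilon_k\}$$
has probability tending to $1$. On it, $g(r,\phi,\theta)=g(r,\phi,\theta_k)=0$ for all $r\le r_k$ and all $\phi\in U^k_0$.

For $r\ge r_k$, the function $g$ is $8r_k^{-2}$-Lipschitz in $r$, because $|\partial_rI_r|\le7/r$ almost everywhere. It is $r_k^{-1}$-Lipschitz in $y$. Therefore, on $\Omega_k$,
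$$\|X^k(\phi)-X(\phi)\|_\infty\le8\rho_kr_k^{-2}+\varepsilon_kr_k^{-1}.$$
The right side does not depend on $\phi$ and tends to $0$ in probability. Both states lie in $[0,1]$, so (K$_0$) holds for every $p$.

Finally, let $u^k\to u$. We have $X^k(\tau_k(t),u^k)=g(\tau_k(t)-2,u^k,\theta_k)$. If $t\le2$, this is zero with probability tending to $1$, since $P(\tau_k(t)-2>r_k)\to0$ by Lemma 1. If $t>2$, it converges in probability to $X(t,u)$, because $g$ is continuous on $(0,\infty)\times L^1[0,1]\times[0,1]$. Boundedness gives (6).
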